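\documentclass[a4paper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand\Problem{{\sc Parameterized Minimum Spanner Problem}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{An FPT Algorithm for Minimum Multiplicative Spanner Problem\\ with Unbounded Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multiplicative $t$-spanner of a graph is a spanning subgraph that stretches no distance by more than a factor of $t$.
For unit edge lengths, deciding whether $k$ edges can be removed so that a $t$-spanner remains is known to be fixed-parameter tractable in $k+t$.
Fomin, Golovach, Lochet, Misra, Saurabh, and Sharma asked whether $t$ can be dropped from the parameter, and whether tractability in $k+t$ extends to general edge lengths.
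We answer both questions, for graphs and for digraphs.
For undirected graphs with unit lengths, we give an algorithm running in $2^{O(k\log\log k)}n^{O(1)}$ time and a kernel of size polynomial in $k$, both independent of $t$.
With parameter $k$, the problem becomes W[1]-hard if the graph is directed or if the two lengths $1$ and $2$ are allowed.
With parameter $k+t$, it is fixed-parameter tractable for lengths given in unary, and W[1]-hard for lengths given in binary, even for any fixed $t>1$.
\end{abstract}

\section{Introduction}

\subsection{Multiplicative Spanners}

Let $G$ be a graph or a digraph with positive edge lengths, and let $t\ge 1$.
A spanning subgraph $H$ is a {\em multiplicative $t$-spanner}, or simply a {\em $t$-spanner}, of $G$ if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all vertices $u$ and $v$.
The number $t$ is called the {\em stretch}.
Spanners are a standard way of sparsifying a network while keeping its metric~\cite{PS89}.
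A greedy procedure finds undirected spanners that are sparse in the worst case~\cite{ADDJS93}.
Finding the sparsest $t$-spanner of a given graph, however, is NP-hard for every integer $t\ge2$, already for unit lengths~\cite{Cai94,PS89}.

Kobayashi~\cite{Kob18} began the parameterized study of this problem, measuring a solution by the number of edges it saves.
We use the same parameter, but let the stretch be a part of the input.

\begin{description}
\item[\Problem]
\item[Instance.] A graph or digraph $G=(V,E)$, lengths $\ell\colon E\to\{1,\dots,W\}$, and a rational $t\ge1$.
\item[Parameter.] A positive integer $k$.
\item[Question.] Is there a set $X$ of at least $k$ edges for which $G-X$ is a $t$-spanner of $G$?
\end{description}

For unit lengths, the problem is fixed-parameter tractable (FPT) in $k+t$.
This was shown by Kobayashi~\cite{Kob18} for graphs and by Fomin et al.~\cite{FGLMSS22} for digraphs.
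The latter paper also solves the problem on acyclic digraphs in $k^{2k}n^{O(1)}$ time, for any lengths and any stretch.
It leaves two questions open, each for both graphs and digraphs.
\begin{description}
\item[(Q1)] For unit lengths, is the problem FPT when parameterized by $k$ alone?
\item[(Q2)] For general lengths, is the problem FPT when parameterized by $k+t$?
\end{description}
The two questions share a difficulty.
The path that replaces a removed edge may have arbitrarily many edges, and so one removal can block arbitrarily many others.

\subsection{Our Results}

We settle (Q1) and (Q2) in all four cases.
Our main result answers (Q1) affirmatively for undirected graphs.
Throughout, $n=|V|$ and logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For undirected graphs with unit lengths, \Problem\ can be solved deterministically in $(270\log 2k)^k\,n^{O(1)}=2^{O(k\log\log k)}n^{O(1)}$ time, whatever the value of $t$.
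It also has a kernel of size polynomial in $k$ alone.
\end{theorem}

The answer to (Q2) is affirmative when the lengths are polynomially bounded.

\begin{theorem}\label{thm:lengths}
For graphs and digraphs, \Problem\ can be solved in $(14\,t\log 2W)^k$ times a polynomial in the input size.
In particular, it is FPT in $k+t$ when the lengths are given in unary.
\end{theorem}

All the remaining cases are intractable.

\begin{theorem}\label{thm:hard}
\Problem\ is W[1]-hard with parameter $k$ in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is undirected and every length is $1$ or $2$.
\item[(b)] $G$ is directed and every length is $1$.
\item[(c)] The stretch is any fixed rational $t>1$ and the lengths are given in binary. This holds both for graphs and for digraphs.
\end{enumerate}
\end{theorem}

The resulting classification is as follows.
The entry marked $*$ is due to~\cite{FGLMSS22,Kob18}.
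\begin{center}
\begin{tabular}{l|ccc}
 & unit lengths & unary lengths & binary lengths\\ \hline
parameter $k$, graphs & FPT & W[1]-hard & W[1]-hard\\
parameter $k$, digraphs & W[1]-hard & W[1]-hard & W[1]-hard\\
parameter $k+t$, graphs and digraphs & FPT$^*$ & FPT & W[1]-hard
\end{tabular}
\end{center}

Our algorithms take their plan from Kobayashi's algorithm for additive spanners~\cite{Kob20}.
There, one looks at the set $F$ of edges lying on short cycles.
If $F$ is large, one extracts a sequence of cycles that do not interfere with each other and removes an edge from each.
If $F$ is small, one tries all its $k$-subsets.
When $t$ is unbounded, the size of $F$ cannot decide between these cases: in a cycle of length $t+1$, all edges belong to $F$, but only one can be removed.
We show that the dichotomy is restored if $F$ is measured by its {\em cycle rank}.
The point is that the bound on $|F|$ and a bound on the girth are both linear in $t$, and so $t$ cancels.

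\subsection{Related Work: Parameterized Spanner Problems}

The algorithm of~\cite{Kob18} runs in $(kt)^{O(k)}n^{O(1)}$ time.
Fomin et al.~\cite{FGLMSS22} obtain a randomized $(4t)^kn^{O(1)}$-time algorithm and a kernel of size $O(k^4t^5)$.
Both papers bound the number of individually removable edges of a no-instance by a polynomial in $k$ and $t$.
Lemma~\ref{lem:sequence} below gives a linear form of this bound.
For additive and $(\alpha,\beta)$-spanners of undirected graphs, the algorithms of~\cite{Kob20} are FPT in $k$ plus the distortion, and the additive problem on digraphs is W[1]-hard~\cite{FGLMSS22}.

Recently, B\"achler, Chimani, and Jasper~\cite{BCJ26} studied undirected graphs whose edges have independent weights and lengths.
They exclude FPT algorithms for several parameterizations, and give one whose parameter is the removed weight together with a new tightness parameter.
To our knowledge, no earlier algorithm for undirected graphs is FPT in $k$ alone.

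We use two classical tools.
One is the greedy spanner of Alth\"ofer et al.~\cite{ADDJS93}.
The other is the relation between girth and cycle rank, which goes back to Erd\H{o}s and P\'osa~\cite{EP62} and was sharpened by Bollob\'as and Szemer\'edi~\cite{BS02}.

\subsection{Organization}

Section~\ref{sec:pre} fixes the terminology.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:lengths} adapts its first step to general lengths, which gives Theorem~\ref{thm:lengths}.
Section~\ref{sec:hard} contains the reductions for Theorem~\ref{thm:hard}.
Section~\ref{sec:conclusion} closes with some open problems.

\section{Preliminaries}\label{sec:pre}

Input graphs are simple, and the arcs of a digraph are also called edges.
We write $[p]$ for $\{1,\dots,p\}$, and refer to~\cite{Cygan15} for the notions of parameterized complexity.

A {\em detour} of an edge $e=uv$ is a path from $u$ to $v$ that avoids $e$ and has length at most $t\,\ell(e)$.
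A set $X\subseteq E$ is {\em removable} if every $e\in X$ has a detour in $G-X$.
It is well known that $G-X$ is a $t$-spanner exactly when $X$ is removable.
Necessity follows from $\dist_G(u,v)\le\ell(uv)$.
For sufficiency, replace each edge of $X$ on a shortest path by its detour.
Subsets of removable sets are removable, so it is enough to look for a removable set of size exactly $k$.

The {\em cycle rank} $\mu(H)$ of an undirected graph $H$ is its number of edges, minus its number of vertices, plus its number of components.
Deleting a bridge does not change it, and deleting any other edge lowers it by one.

Suppose that $H$ has no vertex of degree one.
The {\em threads} of $H$ are the classes of the equivalence relation on $E(H)$ generated by ``meeting at a vertex of degree two''.
Each thread is a path or a cycle, and every cycle of $H$ is a union of threads.
Let $\widehat H$ be the multigraph obtained by discarding the isolated vertices and replacing each thread by one edge, possibly a loop.
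A component of $H$ that is a cycle becomes a single loop.
Any other component of $\widehat H$ has minimum degree at least three.
If such a component has $n'$ vertices, $m'$ edges, and cycle rank $\mu'=m'-n'+1$, then $2m'\ge3n'$ gives
\begin{equation}\label{eq:threads}
n'\le2\mu'\quad\text{and}\quad m'\le3\mu'.
\end{equation}
In particular, $H$ has at most $3\mu(H)$ threads.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Outline}

Let $G$ be undirected with unit lengths.
Since distances are integers smaller than $n$, we may assume that $t$ is an integer with $t\le n$.
Put $g:=t+1$, and call a cycle {\em short} if it has at most $g$ edges.
Then $X$ is removable if and only if each $e\in X$ lies on a short cycle that contains no other edge of $X$.
Let $F$ be the set of edges on short cycles, and let $G_F:=(V,F)$.
The graphs $G$ and $G_F$ have the same short cycles, and hence the same removable sets.

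The proof has three steps.
\begin{itemize}
\item If $|F|\ge(2t+1)k$, then we find $k$ edges whose detours do not interfere (Section~\ref{sec:sequence}).
\item Otherwise, either the greedy spanner saves $k$ edges, or $\mu(G_F)=O(k\log k)$ (Section~\ref{sec:rank}).
\item In the last case, $G_F$ has $O(k\log k)$ threads, and it suffices to try one edge from each (Section~\ref{sec:entire}).
\end{itemize}

\subsection{Finding a Sequence of Non-interfering Detours}\label{sec:sequence}

The first lemma holds for graphs and digraphs with arbitrary lengths.

\begin{lemma}\label{lem:sequence}
Let $A\subseteq E$, and suppose that each $e\in A$ is given a detour $P_e$ containing at most $d$ edges of $A$.
Then a removable set of size at least $|A|/(2d+1)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Say that $e,f\in A$ {\em interfere} if $f\in E(P_e)$ or $e\in E(P_f)$.
A nonempty set $A'\subseteq A$ contains at most $d|A'|$ interfering pairs.
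Hence some member of $A'$ interferes with at most $2d$ other members.
Starting from $A'=A$, we choose such a member, delete it from $A'$ along with the members it interferes with, and repeat until $A'$ is empty.
This produces a sequence $(e_1,\dots,e_p)$ with $p\ge|A|/(2d+1)$ in which no two edges interfere.
Each $P_{e_i}$ avoids $\{e_1,\dots,e_p\}$, so this set is removable.
\end{proof}

\subsection{Bounding the Cycle Rank}\label{sec:rank}

The next lemma is a weak form of the bound in~\cite{BS02}.
We include a proof.

\begin{lemma}\label{lem:girth}
Let $H$ be a graph with $m$ edges and no cycle of at most $g$ edges.
If $\mu:=\mu(H)\ge1$, then $\mu\le\frac mg(2\log\mu+4)$.
\end{lemma}

\begin{proof}
Put $L:=g/(2\log\mu+4)$.
We apply the following operations for as long as possible.
If some vertex has degree one, we delete its edge.
Otherwise, if some thread has more than $L$ edges, we delete all edges of that thread.

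The first operation keeps the cycle rank.
The second lowers it by at most one, because once one edge of a thread is deleted, its other edges are bridges.
The second operation is applied at most $m/L$ times.
Thus, if all edges are eventually deleted, then $\mu\le m/L$, as required.

Suppose that the process stops at a graph $H'$ that still has an edge.
Then $H'$ has no vertex of degree one, and all its threads have at most $L\le g$ edges.
In particular, no component of $H'$ is a cycle.
By (\ref{eq:threads}), a component of $\widehat{H'}$ has minimum degree at least three and $n'\le2\mu$ vertices.

This component has a cycle of at most $2\log n'+2$ edges.
Indeed, this is clear if $n'=1$.
Otherwise, let $r:=\lceil\log n'\rceil$.
At least $3\cdot2^{r-1}>n'$ non-backtracking walks of $r$ edges start at any vertex.
Two of them end at the same vertex, and their union contains a cycle of at most $2r$ edges.

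The corresponding cycle of $H'$ has at most $L(2\log\mu+4)=g$ edges, a contradiction.
\end{proof}

Combining the two lemmas eliminates $t$.

\begin{proposition}\label{prop:rank}
In polynomial time, we can either find a removable set of size $k$ or conclude that
$\mu(G_F)<33k\log 2k$.
\end{proposition}

\begin{proof}
Every edge of $F$ has a detour, and a detour has at most $t$ edges.
If $|F|\ge(2t+1)k$, then Lemma~\ref{lem:sequence} with $A=F$ and $d=t$ gives a solution.
So assume that $|F|<(2t+1)k<2gk$.

We run the greedy procedure of~\cite{ADDJS93} on $G_F$.
It scans the edges in any order, and keeps an edge unless it forms a short cycle with edges kept earlier.
Let $X_0$ be the set of rejected edges and $H:=G_F-X_0$.
The set $X_0$ is removable, so we are done if $|X_0|\ge k$.

Assume that $|X_0|<k$.
The graph $H$ has no short cycle, since the last scanned edge of such a cycle would have been rejected.
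By Lemma~\ref{lem:girth}, $\mu:=\mu(H)$ is zero or satisfies
\[
\frac{\mu}{\log\mu+2}\le\frac{2|F|}{g}<4k .
\]
Put $\lambda:=\log2k\ge1$ and $\mu_0:=32k\lambda$.
Then $\log\mu_0+2=\lambda+\log\lambda+6\le8\lambda$, and so $\mu_0/(\log\mu_0+2)\ge4k$.
The function $x/(\log x+2)$ is increasing for $x\ge1$, which gives $\mu<\mu_0$.
Therefore $\mu(G_F)\le\mu+|X_0|<33k\lambda$.
\end{proof}

A removable set does not split any component of $G_F$, so its size is at most $\mu(G_F)$.
Hence Proposition~\ref{prop:rank} also gives a polynomial-time $O(\log\mathrm{OPT})$-approximation of the maximum number $\mathrm{OPT}$ of removable edges, for every stretch.

\subsection{The Entire Algorithm}\label{sec:entire}

The graph $G_F$ has no vertex of degree one, so its threads are defined.
Choose one edge from each thread, and let $F^*$ be the set of chosen edges.

\begin{lemma}\label{lem:rep}
If $G$ has a removable set of size $k$, then it has one contained in $F^*$.
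\end{lemma}

\begin{proof}
Let $X$ be removable, and for $e\in X$ let $C_e$ be a short cycle with $E(C_e)\cap X=\{e\}$.
The cycle $C_e$ is a union of threads of $G_F$.
It therefore contains the whole thread of $e$ and avoids the whole thread of every other edge of $X$.
In particular, the edges of $X$ lie in distinct threads.
If we replace each $e\in X$ by the chosen edge of its thread, then the same cycles show that the new set is removable.
\end{proof}

The procedure is summarized in Algorithm~\ref{alg}.
It is correct by Proposition~\ref{prop:rank} and Lemma~\ref{lem:rep}.
If it reaches the exhaustive search, then $|F^*|\le3\mu(G_F)<99k\log2k$.
Since $\binom sk\le(es/k)^k$, at most $(270\log2k)^k$ sets are tested.
Each test consists of $k$ shortest path computations.
This proves the running time in Theorem~\ref{thm:main}.

\begin{algorithm}[h]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
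\Input{An undirected graph $G$ with unit lengths, and positive integers $t$ and $k$}
\Output{A removable set of size at least $k$, or ``no''}
$F:=$ the set of edges on cycles of length at most $t+1$\\
\lIf{$|F|\ge(2t+1)k$}{return the set given by Lemma~\ref{lem:sequence}}
$X_0:=$ the set of edges rejected by the greedy procedure on $G_F$\\
\lIf{$|X_0|\ge k$}{return $X_0$}
$F^*:=$ a set with one edge from each thread of $G_F$\\
\For{each $k$-subset $X$ of $F^*$}{
  \lIf{$X$ is removable}{return $X$}
}
Return ``no''
\caption{Removing $k$ edges for arbitrary stretch}\label{alg}
\end{algorithm}

It remains to construct the kernel.
If $n\ge(270\log2k)^k$, then Algorithm~\ref{alg} runs in polynomial time, and we output a trivial equivalent instance.
We do the same if Proposition~\ref{prop:rank} finds a solution.

Otherwise, give each edge of $\widehat{G_F}$ the length of its thread.
By the proof of Lemma~\ref{lem:rep}, the instance is equivalent to the following question: does $\widehat{G_F}$ have $k$ edges, each lying on a cycle of total length at most $g$ that avoids the other $k-1$?
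This multigraph has $O(k\log2k)$ edges.
Its lengths and $g$ are at most $n+1$, and so they have $O(k\log2k)$ bits each.
Thus the question is an instance, of size $O(k^2\log^22k)$, of a problem in NP.
Our problem is NP-complete for unit lengths and $t=2$~\cite{PS89}.
A polynomial-time reduction therefore turns the question into an equivalent instance of our problem of size $k^{O(1)}$; this last step is standard~\cite{Cygan15}.
The proof of Theorem~\ref{thm:main} is complete.

\section{Extension to General Lengths}\label{sec:lengths}

We now prove Theorem~\ref{thm:lengths}.
Let $F$ be the set of edges that have a detour in $G$.
It can be computed, together with one detour for each member, in polynomial time, and it contains every removable set.
Split $F$ into the classes
\[
F_i:=\{e\in F\mid 2^i\le\ell(e)<2^{i+1}\}\qquad(0\le i\le\log W).
\]
A detour of $e\in F_i$ is shorter than $t\,2^{i+1}$, so it contains fewer than $2t$ edges of $F_i$.
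If $|F_i|\ge(4t+1)k$ for some $i$, then Lemma~\ref{lem:sequence} with $A=F_i$ gives a solution.

Otherwise $|F|<5tk\log2W$, and we test all $k$-subsets of $F$.
There are at most $(14\,t\log2W)^k$ of them.
Finally, the inequality $x^k\le k!\,e^x$ gives $(\log2W)^k\le k^k(2W)^2$.
The running time is thus at most $(14kt)^k$ times a polynomial in $W$ and the input size.
This proves Theorem~\ref{thm:lengths}.

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

\subsection{Outline}

We reduce from {\sc Multicolored Clique}.
Given a graph whose vertices are partitioned into $V_1,\dots,V_\kappa$ with $\kappa\ge2$, this problem asks for a clique with one vertex in each part.
It is W[1]-hard with parameter $\kappa$~\cite{FHRV09}.

We may assume that any two parts are joined by an edge.
Let $N$ be the total number of vertices and edges, and identify each part with a subset of $[N]$.
For $i<j$, list the edges between $V_i$ and $V_j$ as pairs $(f_{ij}(y),f_{ji}(y))$, $y\in[N]$, in lexicographic order, repeating the last pair as needed.
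A clique exists if and only if there are values $x_i,y_{ij}\in[N]$ with
\begin{equation}\label{eq:system}
x_i=f_{ij}(y_{ij})\quad\text{and}\quad x_j=f_{ji}(y_{ij})\qquad(1\le i<j\le\kappa).
\end{equation}
In both reductions below, the value of a variable is the position at which a path is cut.
Section~\ref{sec:two} proves part (a).
Sections~\ref{sec:mono}--\ref{sec:assembly} give a single construction for parts (b) and (c).

\subsection{Two Lengths}\label{sec:two}

Put $t:=20(N+1)$ and $g:=2t+2$.
A {\em track} is a path $p_0p_1\cdots p_{N+1}$ of edges of length $2$, with {\em left end} $p_0$ and {\em right end} $p_{N+1}$.
Our graph consists of disjoint tracks and of {\em links}, which are paths with new inner vertices.
Links are made of edges of length $1$ unless stated otherwise.
They are added in two ways.

\begin{itemize}
\item A {\em tie} is specified by one end of a track $A$, one end of another track $B$, and a set of pairs $(a,b)$.
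It has a link of length $16(N+1)$ between the two ends, called its {\em connector}.
For each pair $(a,b)$, it has a link from $p_a$ of $A$ to $p_b$ of $B$, called a {\em rung}.
The length of the rung is chosen so that the cycle formed by the rung, the connector, and subpaths of $A$ and $B$ has length $g$.
Hence every rung has length at least $g-20(N+1)=t+2$.
In a {\em checked} tie, one edge of the connector, the {\em check edge}, has length $2$.
\item A {\em fan} at an end of a track has, for each $a\in[N]$, a link from that end to $p_a$.
This link forms a cycle of length $g$ with a subpath of the track.
\end{itemize}
We call the cycles of length $g$ just described {\em basic}.

The graph is built as follows.
\begin{enumerate}
\item Each variable of (\ref{eq:system}) gets $2\kappa$ tracks, arranged in a cyclic order.
If $A'$ follows $A$, we add a checked tie between the left end of $A$ and the right end of $A'$, with the pairs $(a-1,a+1)$ for $a\in[N]$.
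\item Each equation $x=f(y)$ of (\ref{eq:system}) is split into $x\ge f(y)$ and $x\le f(y)$.
For each inequality we reserve a track $A$ of $y$ and a track $B$ of $x$, using no track twice, and add an unchecked tie.
For $x\ge f(y)$, it joins the left ends of $A$ and $B$ and has the pairs $(a,f(a)-1)$, $a\in[N]$.
For $x\le f(y)$, it joins the left end of $A$ to the right end of $B$ and has the pairs $(a,f(a)+1)$, $a\in[N]$.
In both cases it also has the pairs $(0,b)$, $b\in[N]$.
\item Every end that is not used in Step 2 gets a fan.
\end{enumerate}
Let $k$ be twice the number of tracks plus the number of check edges.
The graph has polynomial size, and $k$ depends only on $\kappa$.

\begin{claim}\label{cl:basic}
Every cycle that is not basic is longer than $g$.
\end{claim}

\begin{proof}
Every cycle contains a link, and every link has length at least $16(N+1)$.
A cycle with three or more links has length at least $48(N+1)>g$.
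A cycle with exactly one link uses a link of a fan, and is basic.

Consider a cycle with exactly two links.
A link of a fan has length at least $g-2(N+1)$, so if one is used, the cycle is longer than $g$.
Otherwise the two links join the same two tracks.
Any two tracks are joined by at most one tie, so both links belong to the same tie.
Two rungs have total length at least $2t+4>g$, while a rung and the connector give a basic cycle.
\end{proof}

By the claim, no edge of length $1$ has a detour.
A set $X$ of edges of length $2$ is removable if and only if each $e\in X$ lies on a basic cycle with no other edge of $X$.
We say that such a cycle {\em serves} $e$.

Suppose that (\ref{eq:system}) has a solution.
In each track of a variable with value $a$, remove the two track edges at $p_a$.
Remove all check edges as well.
The check edges of this variable are served by the cycles of the rungs $(a-1,a+1)$.
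A removed track edge is served from the end of the track on its own side, in one of three ways.
\begin{itemize}
\item If that end has a fan, we use the link to $p_a$.
\item If it is the end of $A$ used in Step 2, we use the rung $(a,f(a)-1)$ or $(a,f(a)+1)$. The subpath of $B$ in this cycle is intact, because $x=f(a)$.
\item If it is the end of $B$ used in Step 2, we use the rung $(0,a)$. This cycle contains no edge of $A$.
\end{itemize}
Thus we obtain a removable set of size $k$.

Conversely, let $X$ be removable with $|X|\ge k$.
If a basic cycle meets a track, it does so in a subpath starting at an end of the track.
So $X$ has at most two edges in each track, since the middle one of three could not be served.
It follows that $X$ contains all check edges and exactly two edges of each track $A$.
Write these two edges as $p_{\alpha(A)-1}p_{\alpha(A)}$ and $p_{\beta(A)}p_{\beta(A)+1}$, where $1\le\alpha(A)\le\beta(A)\le N$.

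Suppose that $A'$ follows $A$ in Step 1.
Their check edge is served by the cycle of some rung $(a-1,a+1)$.
This cycle contains no removed edge of $A$ or $A'$, and so
\[
\beta(A')\le a\le\alpha(A)\le\beta(A).
\]
Going around the cyclic order, we see that $\alpha$ and $\beta$ take one common value on all tracks of a variable.
We assign this value to the variable.

Now consider an inequality with tracks $A$ and $B$, and let $a$ be the value of $y$.
The cycle serving the edge $p_{a-1}p_a$ of $A$ avoids $p_ap_{a+1}$, so it meets $A$ in the subpath from $p_0$ to $p_a$.
It contains no check edge, and the left end of $A$ has no fan.
Hence it belongs to the tie of this inequality.
For $x\ge f(y)$, it contains the subpath of $B$ from $p_0$ to $p_{f(a)-1}$.
This subpath has no removed edge, which gives $x\ge f(a)$.
For $x\le f(y)$, the subpath from $p_{f(a)+1}$ to $p_{N+1}$ gives $x\le f(a)$ in the same way.
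Thus (\ref{eq:system}) holds, and Theorem~\ref{thm:hard}(a) follows.

\subsection{Monotone Inequalities}\label{sec:mono}

For parts (b) and (c), we first rewrite (\ref{eq:system}).
Put $M:=6N^2$.

\begin{lemma}\label{lem:mono}
In polynomial time, we can construct a system of $O(\kappa^2)$ constraints on $O(\kappa^2)$ variables over $[N]$ that is solvable if and only if (\ref{eq:system}) is, and that has the following properties.
\begin{itemize}
\item Each constraint has the form $\varphi_1(v_1)+\varphi_2(v_2)+\varphi_3(v_3)\le M$, where $v_1,v_2,v_3$ are distinct variables and each $\varphi_r\colon[N]\to\{0,\dots,4N^2\}$ is nondecreasing or nonincreasing.
\item Let $J$ be the multigraph on the variables with the edges $v_1v_2$ and $v_2v_3$ for each constraint. Then $J$ has no cycle of at most four edges, and in particular no parallel edges.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h_{ij}(y):=Nf_{ij}(y)+f_{ji}(y)$ is nondecreasing, because the edges are listed lexicographically.
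The two equations for the pair $i<j$ are equivalent to $Nx_i+x_j=h_{ij}(y_{ij})$.
We write this as two inequalities of the form $\psi_1(v_1)+\psi_2(v_2)+\psi_3(v_3)\le0$, where each $\psi_r$ is monotone and $|\psi_r|\le2N^2$.

In each such inequality, replace every $v_r$ by a new variable $c_r$.
Add the constraint $v_r-c_r\le0$ if $\psi_r$ is nondecreasing, and $c_r-v_r\le0$ otherwise.
The added constraint implies $\psi_r(v_r)\le\psi_r(c_r)$ and is satisfied by $c_r=v_r$, so solvability is unchanged.
Regard it as a constraint on $(c_r,d_r,v_r)$, where $d_r$ is another new variable whose function is zero.
Adding $2N^2$ to every function gives the required form.

The new variables induce a forest in $J$, so every cycle passes through an original variable.
Between two consecutive visits to original variables, it passes through $d_r$, $c_r$, $c_s$, and $d_s$ for some $r\ne s$.
It therefore has at least five edges.
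\end{proof}

\subsection{Selectors}\label{sec:selector}

In the rest of this section, some edges are declared {\em rigid}.
At the end, each rigid edge is replaced by a path of the same total length, none of whose edges has a detour.
Until then, we treat it as a single edge that may not be removed.

Let $0<\ell_1\le\dots\le\ell_N$ be lengths to be fixed later.
A {\em selector} has vertices $p_0,\dots,p_N$, and non-rigid edges $e_1,\dots,e_N$ with $\ell(e_j)=\ell_j$.
It has two versions.

\begin{description}
\item[Undirected.]
Let $e_j:=p_{j-1}p_j$ and $S_j:=\sum_{i\le j}\ell_i$.
For each $j\in[N]$, add a rigid edge $p_0p_j$ of length $R_j:=(t+1)\ell_j-S_j$.
We require that $R_j\ge S_j+M$.
\item[Directed.]
Add vertices $u_1,\dots,u_N$, and let $e_j:=(u_j,p_j)$ and $S_j:=\sum_{i\le j}(\ell_i+2)$.
For each $j\in[N]$, add three rigid edges:
$(p_{j-1},u_j)$ of length $2$, $(p_{j-1},p_j)$ of length $\ell_j+2+M$, and $(u_j,p_0)$ of length $R_j:=t\ell_j-S_j-M$.
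We require that $R_j\ge2$.
\end{description}
In both versions, $S_0=0$.

\begin{lemma}\label{lem:selector}
A selector $Q$ has the following properties.
\begin{enumerate}
\item[(i)] Each $e_j$ has a detour in $Q$.
\item[(ii)] If $i<j$, then $e_j$ has no detour in $Q-e_i$.
\item[(iii)] Let $0\le a\le b\le N$. The distance from $p_a$ to $p_b$ in $Q-e_j$ is at least $S_b-S_a+M$ if $a<j\le b$, and equals $S_b-S_a$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi(p_j):=S_j$ and $\pi(u_j):=S_{j-1}+2$.
Define the {\em excess} of a step from $v$ to $v'$ along an edge as the length of the edge minus $\pi(v')-\pi(v)$.
All excesses are nonnegative.
They are zero along the {\em main path}, which runs from $p_0$ to $p_N$ through $e_1,\dots,e_N$.
A path from $p_a$ to $p_b$ has length $S_b-S_a$ plus its total excess.
Let $L_j$ be the set of vertices that precede $p_j$ on the main path.
Every step that leaves $L_j$ along an edge other than $e_j$ has excess at least $M$.
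This proves (iii).

For (i) in the undirected version, go back from $p_{j-1}$ to $p_0$ along the main path and take the rigid edge $p_0p_j$.
The length is $S_{j-1}+R_j=t\ell_j$.
In the directed version, take $(u_j,p_0)$, follow the main path to $p_{j-1}$, and take $(p_{j-1},p_j)$.
The length is $R_j+S_j+M=t\ell_j$.

For (ii) in the directed version, a path from $u_j$ to $p_j$ that avoids $e_i$ and $e_j$ starts with $(u_j,p_0)$.
It then has to leave $L_i$ by $(p_{i-1},p_i)$ and $L_j$ by $(p_{j-1},p_j)$.
Its length is at least $R_j+S_j+2M>t\ell_j$.

In the undirected version, such a path goes from $p_{j-1}$ along the main path to some $p_a$ with $i\le a<j$.
It continues through $p_0$ to some $p_b$ with $b\ge j$, and returns along the main path to $p_j$.
Its length is
\[
(S_{j-1}-S_a)+R_a+R_b+(S_b-S_j)=(R_a-S_a)+(t+1)\ell_b-\ell_j\ge M+t\ell_j .\qedhere
\]
\end{proof}

\subsection{The Entire Reduction}\label{sec:assembly}

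Let $\Lambda$ and $\ell^*$ be numbers with
\begin{equation}\label{eq:param}
t\ell^*=6\Lambda+3S_N+M\quad\text{and}\quad\Lambda>3S_N+M .
\end{equation}
In the undirected version we also require that $\Lambda\ge t\ell_N$.

Take one selector for each variable of the system in Lemma~\ref{lem:mono}.
For each constraint, add new vertices $z_0,z_1,z_2,z_3$ and a non-rigid {\em test edge} $(z_0,z_3)$ of length $\ell^*$.
For $r=1,2,3$, join $z_{r-1}$ and $z_r$ to the selector of $v_r$ by the following rigid edges, called {\em wires}.
Directions are ignored in the undirected version.
\begin{itemize}
\item If $\varphi_r$ is nonincreasing, add $(z_{r-1},p_0)$ of length $\Lambda$.
For each $a\in[N]$, add $(p_{a-1},z_r)$ of length $\Lambda+S_N-S_{a-1}+\varphi_r(a)$.
\item Otherwise, add $(p_N,z_r)$ of length $\Lambda$.
For each $a\in[N]$, add $(z_{r-1},p_a)$ of length $\Lambda+S_a+\varphi_r(a)$.
\end{itemize}
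Let $k$ be the number of variables plus the number of constraints.

\begin{claim}\label{cl:read}
Suppose that $e_j$ is the only edge removed from the selector of $v_r$.
Among the paths from $z_{r-1}$ to $z_r$ whose inner vertices lie in this selector, the shortest has length $2\Lambda+S_N+\varphi_r(j)$.
\end{claim}

\begin{proof}
Such a path is determined by an index $a\in[N]$ and a path inside the selector.
Call $a$ {\em open} if $a\le j$ in the nonincreasing case, and if $a\ge j$ in the other case.
By Lemma~\ref{lem:selector}(iii), the best path for an open index has length $2\Lambda+S_N+\varphi_r(a)$.
By monotonicity, this is smallest for $a=j$.
For any other index, the length is at least $2\Lambda+S_N+M$, and $M>\varphi_r(j)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
There is a removable set of at least $k$ non-rigid edges if and only if the system of Lemma~\ref{lem:mono} is solvable.
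\end{proposition}

\begin{proof}
Given a solution, remove all test edges, and remove $e_j$ from the selector of each variable with value $j$.
The removed selector edges have detours by Lemma~\ref{lem:selector}(i).
By Claim~\ref{cl:read}, the ends of a test edge are joined by a path of length
\begin{equation}\label{eq:test}
6\Lambda+3S_N+\varphi_1(v_1)+\varphi_2(v_2)+\varphi_3(v_3).
\end{equation}
By (\ref{eq:param}), this is at most $t\ell^*$ exactly when the constraint holds.
So the set is removable.

Conversely, let $X$ be a removable set of at least $k$ non-rigid edges.
We first observe that a detour of a selector edge $e_j$ stays inside its selector.
In the undirected version, it would otherwise contain two wires and have length at least $2\Lambda>t\ell_j$.
In the directed version, it starts with $(u_j,p_0)$, and one wire would raise its length to at least $R_j+\Lambda>t\ell_j$.
By Lemma~\ref{lem:selector}(ii), $X$ has at most one edge in each selector.
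Hence $X$ contains all test edges and exactly one edge $e_j$ of each selector.
We assign the value $j$ to the corresponding variable.

Consider a detour of the test edge of a constraint on $(v_1,v_2,v_3)$.
It has length at most $t\ell^*<7\Lambda$, so it contains at most six wires.
As all test edges are removed, it therefore makes at most three visits to selectors.
The first is to the selector of $v_1$, and the last is to that of $v_3$.
It can pass between two different selectors only through a vertex $z_1$ or $z_2$ of some constraint, and these vertices correspond to the edges of $J$.

Since $J$ has no cycle of at most four edges, the only walk of at most two edges from $v_1$ to $v_3$ in $J$ is the one given by this constraint.
Thus the detour consists of three paths as in Claim~\ref{cl:read}, and its length is at least (\ref{eq:test}).
The constraint is therefore satisfied.
\end{proof}

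We finish by choosing the numbers and replacing the rigid edges.

\paragraph{Part (b).}
Use the directed version with $\ell_j=\ell^*=1$, so that $S_j=3j$.
Put $\Lambda:=9N+M+1$ and $t:=6\Lambda+9N+M$.
Then (\ref{eq:param}) holds, and $R_j=t-3j-M\ge2$.
Every rigid edge has an integer length that is at least $2$ and polynomial in $N$.
Replace it by a directed path of edges of length $1$.
Each of these edges is the only edge leaving its tail or the only edge entering its head, so it has no detour.
We obtain a digraph of polynomial size with unit lengths.

\paragraph{Part (c).}
Fix a rational $t>1$ and an integer $\theta\ge\max\{2,\,7/(t-1)\}$.
Put $\ell_j:=M\theta^j$.
We have $\sum_{i<j}\ell_i\le2\ell_j/\theta$ and $2j\le M\le\ell_j/\theta$, and so $S_j\le(1+3/\theta)\ell_j$ in both versions.
In the undirected version, this gives
\[
R_j-S_j\ge(t-1-6/\theta)\ell_j\ge\ell_j/\theta\ge M .
\]
In the directed version, it gives $R_j\ge(t-1-4/\theta)\ell_j\ge2$.
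Put $\Lambda:=t\ell_N+3S_N+M$, and define $\ell^*$ by (\ref{eq:param}).

Replace each rigid edge by a path of $\lceil t\rceil+2$ edges of equal length.
In the directed version, these edges have no detours, as in part (b).
In the undirected version, a detour of one of them would contain the other $\lceil t\rceil+1$, and would be too long.
Finally, multiply all lengths by a common denominator, which depends only on $t$.
This does not change the removable sets, and the lengths become integers with $O(N)$ bits.

\medskip
In both parts, the construction takes polynomial time and $k=O(\kappa^2)$.
Lemma~\ref{lem:mono} and Proposition~\ref{prop:reduction} now complete the proof of Theorem~\ref{thm:hard}.

\section{Conclusion}\label{sec:conclusion}

We determined when the stretch has to be a part of the parameter for removing $k$ edges from a graph while keeping a multiplicative spanner.
For undirected graphs with unit lengths it does not, because the short cycles of a no-instance form a subgraph of cycle rank $O(k\log k)$.
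Allowing directions or a second length makes the problem W[1]-hard.
With the stretch in the parameter, the problem is tractable for unary lengths and W[1]-hard for binary lengths.

Two quantitative questions remain.
We do not know whether the running time in Theorem~\ref{thm:main} can be lowered to $2^{O(k)}n^{O(1)}$.
Our kernel passes through an NP-completeness reduction, and it would be interesting to have a direct construction of small size.

\end{document}
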